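\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title[Uniform gap theorems for entropy norms]
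{Uniform gap theorems for automorphisms of surfaces and holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a chiral automorphism of positive entropy has stable entropy norm at least $1/1600$. This holds on K3 and Enriques surfaces in every characteristic, on all smooth projective surfaces in characteristic zero, and on projective irreducible holomorphic symplectic manifolds of Picard number at most $22$. For the $l$-entropy norm our bound is asymptotically optimal as $l\to\infty$. For rational surfaces in positive characteristic we show that there is no uniform gap, and we determine the optimal rate of decay in terms of the entropy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gap theorems and uniformity}

An element $g$ of a group is \emph{achiral} if $g^n$ is conjugate to $g^{-n}$ for some $n>0$, and \emph{chiral} otherwise. Calegari \cite{Cal08} and Calegari--Fujiwara \cite{CF} found that, in negatively curved groups, chirality keeps the stable commutator length away from zero. Kikuta--Takada--Takatsu \cite{KTT} brought this principle into algebraic geometry, using a norm modelled on the entropy norm of Brandenbursky--Marcinkowski \cite{BM}.

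Let $X$ be a smooth projective surface or a projective irreducible holomorphic symplectic (IHS) manifold, and write $h(g)$ for the entropy of $g\in\Aut(X)$. For $l\ge0$, the \emph{$l$-entropy norm} $e_l(g)\in\ZZ_{\ge0}\cup\{\infty\}$ is the least number of automorphisms of entropy at most $l$ with product $g$. Its stabilization is $\overline{e_l}(g)=\inf_{n>0}e_l(g^n)/n$. We put $e=e_0$.

The main theorem of \cite[Theorem A and \S3.5]{KTT} concerns K3 and Enriques surfaces in characteristic different from $2$, and projective IHS manifolds. It says that an automorphism $g$ of positive entropy has $\overline{e_l}(g)=0$ if it is achiral, and $\overline{e_l}(g)\ge\Theta(X,l)>0$ if it is chiral. The constant comes from an acylindrical action on a relative Cayley graph of $\Aut(X)$, so it depends on $X$ and is not explicit. The argument rests on geometrical finiteness, and thus on the cone conjecture, which has since been proved for Enriques surfaces in characteristic $2$ as well \cite{BMS}. It does not apply to arbitrary surfaces, whose automorphism groups need not be finitely generated \cite{DO}.

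It is natural to ask whether one constant works for all $X$. Chen--Heuer \cite{CH} recently answered the analogous question for stable commutator length in $2$-orbifold groups. Here we answer it for the entropy norm on surfaces in every characteristic.

\subsection{Main results}

Throughout, surfaces are smooth and projective over an algebraically closed field, and $\rho(X)$ is the Picard number.

\subsubsection{A uniform gap}

\begin{athm}[Lemma \ref{lem:norm} and Theorem \ref{thm:main}]\label{thmA}
Let $X$ be one of the following:
\begin{itemize}
\item a K3 surface, an Enriques surface, or any other non-rational surface, in arbitrary characteristic;
\item a rational surface in characteristic zero;
\item a projective IHS manifold with $\rho(X)\le22$.
\end{itemize}
Let $g\in\Aut(X)$ have positive entropy.
\begin{enumerate}
\item If $g$ is achiral, then $e(g^n)\le2$ for all $n$.
\item If $g$ is chiral, then $\overline e(g)\ge1/1600$. More generally, for every $l\ge0$,
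\[
\left\lfloor\frac{l}{h(g)}\right\rfloor\le\frac1{\overline{e_l}(g)}\le\frac{l}{h(g)}+1600.
\]
\end{enumerate}
For a projective IHS manifold of Picard number $\rho>22$, the same holds with $7\rho(\log3\rho)^3$ in place of $1600$.
\end{athm}

All known IHS manifolds have $\rho\le22$. Guan's theorem \cite{Gua} and the recent preprints \cite{FWWZ,FWZ2} give this bound in dimensions $4$, $6$ and at least $20$. Combined with \cite{FWZ1}, they make our constant absolute in every dimension other than $8$. We do not use these results.

The proof of Theorem \ref{thmA} needs no form of the cone conjecture. It has three ingredients:
\begin{itemize}
\item A variant of the counting quasimorphisms of \cite{EF,CF}, built directly on real hyperbolic space and having an explicit defect.
\item Explicit Margulis lemmas for hyperbolic lattices and for the Weyl groups of rational surfaces. They take the place of acylindricity. The Margulis lemma was already applied to stable commutator length in \cite{Cal08}.
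\item A bound for the length of the chain $H\supset H\cap gHg^{-1}\supset\cdots$, where $H$ is a finite group of birational maps.
\end{itemize}

The two-sided estimate determines the best gap constant asymptotically in $l$. Let $\lambda_L=1.17628\ldots$ be Lehmer's number.

\begin{athm}[Corollary \ref{cor:optimal}]\label{thmB}
Fix a family of varieties from the list in Theorem \ref{thmA}, some member of which has a chiral automorphism of positive entropy. Let $\Theta_l$ and $h_0$ be the infima of $\overline{e_l}(g)$ and $h(g)$ over all such automorphisms $g$ of members of the family. Then
\[
\frac l{h_0}-1\le\frac1{\Theta_l}\le\frac l{h_0}+1600.
\]
For the family of all complex projective surfaces, $h_0=\log\lambda_L$, so that $\Theta_l\sim(\log\lambda_L)/l$ as $l\to\infty$.
\end{athm}

We do not determine the best additive constant. In particular, the exact value of $\Theta_0$ remains open.

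\subsubsection{Rational surfaces in positive characteristic}

The only surfaces missing from Theorem \ref{thmA} are the rational ones in positive characteristic. Each of them has a gap, but the gap is not uniform.

\begin{athm}[Theorems \ref{thm:charp} and \ref{thm:example}]\label{thmC}
There is an absolute constant $C$ such that the following holds over every algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item For a rational surface $X$, the conclusions of Theorem \ref{thmA} hold with $1600$ replaced by
\[
\min\left\{6\rho(X)+430,\ 1600+C\,\frac{h(g)}{\log p}\right\}.
\]
\item For each integer $N\ge6$, there are a rational surface $X$ and a chiral $g\in\Aut(X)$ with $N\le h(g)/\log p\le3N$ and $\overline e(g)\le3/N$.
\end{enumerate}
\end{athm}

Thus, for $T\ge18$, the infimum of $\overline e(g)$ over chiral automorphisms of surfaces with $0<h(g)\le T\log p$ is comparable to $1/T$, with constants independent of $p$.

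\subsection{Organization of the paper}

Section 2 fixes notation and recalls known facts. In Section 3 we construct the quasimorphisms, prove the Margulis lemmas, and deduce Theorems \ref{thmA} and \ref{thmB}. Section 4 contains the proof of Theorem \ref{thmC}.

\section{Preliminaries}

\subsection{Hyperbolic lattices}

Let $L$ be a \emph{hyperbolic lattice}, that is, an integral lattice of signature $(1,\rho-1)$. Fix a component $\cC$ of $\{x\in L\otimes\RR\mid x^2>0\}$, and put
\[
\HH=\{x\in\cC\mid x^2=1\},\qquad L^+=(L\cap\overline\cC)\setminus\{0\}.
\]
The metric on $\HH$ is given by $\cosh d(x,y)=(x,y)$. Let $\mathrm O^+(L)$ be the group of isometries of $L$ preserving $\cC$. If $\Gamma\to\mathrm O^+(L)$ has finite kernel, then every vector of $\cC$ has finite stabilizer in $\Gamma$.

The translation length $\tau(g)$ of $g\in\mathrm O^+(L)$ is the logarithm of its spectral radius $\lambda$. If $\tau(g)>0$, then $g$ is \emph{loxodromic}. In that case it has isotropic eigenvectors $v_\pm\in\overline\cC$ with eigenvalues $\lambda^{\pm1}$, which we normalize by $(v_+,v_-)=1$. Its oriented axis is $A(t)=(\ee^tv_++\ee^{-t}v_-)/\sqrt2$.

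\begin{lem}\label{lem:lox}
Let $g$ be loxodromic and $x\in L^+$. Then $gx$ is not proportional to $x$, and every $g$-invariant real subspace containing $x$ contains $v_\pm$.
\end{lem}
\begin{proof}
Otherwise $gx=x$, so $x$ lies in the negative definite space $\{v_+,v_-\}^\perp$, which is absurd. In particular $x$ is not proportional to $v_\pm$. Hence $(x,v_\pm)>0$, and $\lambda^{-n}g^{\pm n}x$ converges to a nonzero multiple of $v_\pm$.
\end{proof}

Isotropic vectors $x_1,\dots,x_4\in\overline\cC$ satisfy
\begin{equation}\label{eq:ptolemy}
\sqrt{(x_1,x_3)(x_2,x_4)}\le\sqrt{(x_1,x_2)(x_3,x_4)}+\sqrt{(x_1,x_4)(x_2,x_3)}.
\end{equation}
Indeed, after scaling to $x_i=(1,\xi_i)$ in orthonormal coordinates, we have $(x_i,x_j)=|\xi_i-\xi_j|^2/2$, and \eqref{eq:ptolemy} is Ptolemy's inequality.

\subsection{Surfaces and IHS manifolds}\label{ss:facts}

The group $\Aut(X)$ acts by push-forward on the hyperbolic lattice $\Num(X)$ if $X$ is a surface, and on $\NS(X)$ with the Beauville--Bogomolov--Fujiki form if $X$ is a projective IHS manifold. In both cases $h(g)=\frac12(\dim X)\,\tau(g)$; see \cite[\S\S2.4, 2.5]{KTT}. On surfaces, $h$ is invariant under birational conjugation. We use the following facts.

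\begin{enumerate}
\item[(F1)] The action has finite kernel for K3 and Enriques surfaces in every characteristic \cite[Proposition 8.2.1]{DK}. The same holds for projective IHS manifolds, since the kernel preserves a polarization and there are no nonzero vector fields.
\item[(F2)] A non-rational surface with an automorphism of positive entropy is birational to a K3, Enriques or abelian surface \cite[Theorem B]{BC}. Such minimal surfaces have $\rho\le22$.
\item[(F3)] (Nagata; see \cite[\S2.6]{BC}.) A rational surface with an automorphism of positive entropy is a blow-up of $\PP^2$ in $n\ge10$ points, possibly infinitely near. Let $E_0,\dots,E_n$ be the resulting basis of $\Num(X)$. Then $\Aut(X)$ acts through the Coxeter group $W_n$ generated by the reflections $s_i(x)=x+(x,\alpha_i)\alpha_i$, where $\alpha_0=E_0-E_1-E_2-E_3$ and $\alpha_i=E_i-E_{i+1}$ for $1\le i<n$.
\item[(F4)] A loxodromic automorphism has $\tau\ge\log\lambda_L>0.162$ if $X$ is a surface \cite[Corollary 2.7]{BC}. The same holds in any hyperbolic lattice of rank at most $22$, because Lehmer's conjecture is verified in these degrees \cite{MRW}. In arbitrary rank $\rho$ one has $\tau\ge2/(\log3\rho)^3$ by \cite{Vou}.
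\end{enumerate}

The next lemma is known (cf.\ \cite{Har}); we include the short proof.

\begin{lem}\label{lem:kernel}
If a rational surface $X$ has an automorphism $g$ of positive entropy, then $\Aut(X)$ acts on $\Num(X)$ with finite kernel.
\end{lem}
\begin{proof}
The kernel is a linear algebraic group. If it is infinite, it contains a subgroup $G\cong\mathbb G_a$ or $\mathbb G_m$. A curve of negative self-intersection is $G$-invariant, so it is pointwise fixed or is an orbit closure. There are finitely many curves of the first kind. Those of the second kind lie in fibers of a nonconstant $G$-invariant rational function, so they too are finite in number. By (F3), negative curves span $\Num(X)\otimes\QQ$: take the exceptional curves and the strict transform of a line through two of the blown-up points. As $g$ permutes the negative curves, it has finite order on $\Num(X)$, a contradiction.
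\end{proof}

\subsection{Norms and quasimorphisms}

The \emph{defect} of a function $\phi:\Gamma\to\RR$ is $\sup_{a,b}|\phi(ab)-\phi(a)-\phi(b)|$, and $\phi$ is a \emph{quasimorphism} if its defect is finite. In that case the homogenization $a\mapsto\lim\phi(a^n)/n$ is a homogeneous quasimorphism, with at most twice the defect \cite[Corollary 2.59]{Cal09}.

\begin{dfn}
Let $\Gamma$ act on $L$ through $\mathrm O^+(L)$, and let $g\in\Gamma$ be loxodromic. A \emph{$D$-witness} for $g$ is a homogeneous quasimorphism $\phi$ on $\Gamma$ of defect at most $D\tau(g)$ such that $\phi(g)=\tau(g)$ and $|\phi(a)|\le\tau(a)$ for all $a\in\Gamma$.
\end{dfn}

\begin{lem}\label{lem:norm}
Let $X$ be a surface or a projective IHS manifold, and let $g\in\Aut(X)$ have positive entropy.
\begin{enumerate}
\item If $g$ is achiral, then $e(g^n)\le2$ for all $n$.
\item If $g$ has a $D$-witness, then $\lfloor l/h(g)\rfloor\le1/\overline{e_l}(g)\le l/h(g)+D$.
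\end{enumerate}
\end{lem}
\begin{proof}
(i) If $b$ conjugates a positive power of $g$ to its inverse, then $b$ and $g^nb$ reverse the axis of $g$. Each fixes a point of $\HH$ and so has zero entropy. Now $g^n=(g^nb)b^{-1}$.

(ii) The first inequality holds because $g^{\lfloor l/h(g)\rfloor}$ has entropy at most $l$. Suppose that $g^n=a_1\cdots a_k$ with $h(a_i)\le l$. Since $h$ is proportional to $\tau$, applying the witness gives $nh(g)\le kl+kDh(g)$. This is the second inequality.
\end{proof}

\section{Gap theorems}

In \S\S\ref{ss:qm} and \ref{ss:general}, $\Gamma\to\mathrm O^+(L)$ is a homomorphism with finite kernel, and $g\in\Gamma$ is loxodromic with axis $A$ and translation length $\tau$.

\subsection{Quasimorphisms with explicit defect}\label{ss:qm}

For an oriented geodesic line $B$, let $\pi_B:\HH\to B\cong\RR$ be the nearest-point projection. Put
\[
\psi(x,y)=\sup_{b\in\Gamma}\bigl(\pi_{bA}(y)-\pi_{bA}(x)\bigr).
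\]
This function is $\Gamma$-invariant and $1$-Lipschitz in each variable. It satisfies $\psi(x,y)\le d(x,y)$ and $\psi(x,z)\le\psi(x,y)+\psi(y,z)$. The following construction combines the counting of \cite{EF,CF} with the use of projections to axes as in \cite{BBF}.

\begin{prop}\label{prop:qm}
Let $P\ge5$, and suppose that $\psi(y,x)\le P$ whenever $x$ precedes $y$ on $A$. Then $g$ has a $D$-witness with $D\tau=6P+13$.
\end{prop}
\begin{proof}
Define
\[
c(x,y)=\sup\sum_i\bigl(\psi(x_i,y_i)-P\bigr).
\]
Here the supremum runs over finite, possibly empty, families of subsegments $[x_i,y_i]$ of $[x,y]$ that have disjoint interiors and are oriented like $[x,y]$. Only subsegments of length greater than $P$ matter, and $0\le c(x,y)\le d(x,y)$. Cutting one subsegment in two costs at most $P$, so
\begin{equation}\label{eq:cut}
0\le c(x,z)-c(x,y)-c(y,z)\le P\qquad\text{for }y\in[x,z].
\end{equation}

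Consider a triangle with vertices $x,y,z$. The points of tangency of its inscribed circle cut the sides into six pieces. The two pieces $[x,m]$ and $[x,m']$ at $x$ have a common length $r_x$; define $r_y$ and $r_z$ likewise. Let $\vartheta$ be the angle at $x$. The half-angle formula gives
\[
\sinh^2r_x\,\sin^2\frac\vartheta2=\frac{\sinh r_x\sinh r_y}{\sinh(r_x+r_y)}\cdot\frac{\sinh r_x\sinh r_z}{\sinh(r_x+r_z)}\le\frac14.
\]
The points of these two pieces at distance $t$ from $m$ and $m'$ are therefore at distance at most $2\sinh(r_x-t)\sin(\vartheta/2)\le\ee^{-t}$ from each other. Transport a family of subsegments of length greater than $P$ from one piece to the other. The sum changes by at most $1+2\sum_{j\ge1}\ee^{-jP}<1.02$. Hence
\[
|c(x,m)-c(x,m')|\le1.02,\qquad|c(m,x)-c(m',x)|\le1.02,
\]
and similarly at $y$ and $z$. These six estimates and \eqref{eq:cut} show that $\Phi(x,y)=c(x,y)-c(y,x)$ satisfies
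\[
|\Phi(x,y)+\Phi(y,z)+\Phi(z,x)|\le3P+6.12.
\]

Fix $o\in A$, and let $\phi$ be the homogenization of $a\mapsto\Phi(o,ao)$. Its defect is at most $6P+13$. Since $|\Phi|\le d$, we have $|\phi(a)|\le\tau(a)$. For $n>0$ we have $c(o,g^no)\ge n\tau-P$, while $c(g^no,o)=0$ by hypothesis. Thus $\phi(g)=\tau$.
\end{proof}

\subsection{A general statement}\label{ss:general}

\begin{dfn}
A number $\eta\in(0,1/3]$ is a \emph{Margulis number} for $\Gamma$ if the following holds: every finite subset of $\Gamma$ whose elements move some common point of $\HH$ by at most $\eta$ fixes a vector of $L^+$.

An integer $m\ge1$ is \emph{admissible} for $g$ if every $u\in\Gamma$ that fixes $x,gx,\dots,g^{m-1}x$ for some $x\in L^+$ also fixes $v_\pm$.
\end{dfn}

Every $m\ge\operatorname{rk}L$ is admissible, by the Cayley--Hamilton theorem and Lemma \ref{lem:lox}. The next theorem is an effective form of the ``no reverse counting'' argument of \cite{CF}; compare \cite[\S3.2]{KTT}.

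\begin{thm}\label{thm:general}
Let $\eta$ be a Margulis number for $\Gamma$. If $g$ is chiral and $m$ is admissible for $g$, then $g$ has a $D$-witness with
\[
D=6m+\frac{12\log(1/\eta)+31}{\tau}.
\]
\end{thm}
\begin{proof}
It suffices to verify the hypothesis of Proposition \ref{prop:qm} for $P=m\tau+2\log(1/\eta)+3$. Suppose that it fails. Then there is a conjugate $f=bg^{-1}b^{-1}$, with oriented axis $B(t)=(\ee^tw_++\ee^{-t}w_-)/\sqrt2$, such that $\pi_B$ increases by more than $P$ along $A$. Put
\[
\alpha=(v_+,w_+),\quad\beta=(v_-,w_-),\quad\gamma=(v_+,w_-),\quad\gamma'=(v_-,w_+).
\]
Then
\[
\exp\bigl(2\pi_B(A(t))\bigr)=\frac{(A(t),w_-)}{(A(t),w_+)}=\frac{\gamma\ee^{2t}+\beta}{\alpha\ee^{2t}+\gamma'},
\]
and so $\gamma\gamma'>\ee^{2P}\alpha\beta$. After shifting the parameter of $B$, we may assume that $\gamma=\gamma'$. By \eqref{eq:ptolemy}, $\gamma\le1+\sqrt{\alpha\beta}$. With $\varepsilon=1/(\ee^P-1)$, we get $\sqrt{\alpha\beta}<\varepsilon$ and $\gamma\le1+\varepsilon$. Shifting both parameters by the same amount preserves $\gamma$, $\gamma'$ and $\alpha\beta$, and lets us arrange that $\alpha,\beta\le\varepsilon$. Then $(A(t),B(t))\le1+2\varepsilon\cosh^2t$, whence
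\[
d(A(t),B(t))\le2\sqrt\varepsilon\,\ee^{|t|}.
\]

Let $u=f^{-1}g$ and $o=A(-m\tau/2)$. Since $f$ translates $B$ by $\tau$,
\[
d(A(t),uA(t))\le d(A(t),B(t))+d(B(t+\tau),A(t+\tau)).
\]
Thus $u$ moves each of $o,go,\dots,g^{m-1}o$ by at most $4\sqrt\varepsilon\,\ee^{m\tau/2}\le\eta$. The elements $g^{-i}ug^i$ with $0\le i<m$ therefore fix a common vector of $L^+$, and admissibility shows that $u$ fixes $v_\pm$. It follows that all $f^{-n}g^n$ lie in the finite stabilizer of $v_++v_-$. Two of them coincide, so $f^n=g^n$ for some $n>0$. This contradicts the chirality of $g$.
\end{proof}

\subsection{Margulis lemmas}

The first lemma uses the submodularity of covolumes, as in the reduction theory of Stuhler and Grayson \cite{Stu,Gra}.

\begin{lem}\label{lem:marg}
Let $\rho\ge10$, and let $L$ be a hyperbolic lattice of rank at most $\rho$. Then $\eta=2^{-\rho}\rho^{-1/2}$ is a Margulis number for $\mathrm O^+(L)$.
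\end{lem}
\begin{proof}
Suppose that the elements of $S=\{s_1,\dots,s_k\}$ move $x\in\HH$ by at most $\eta$, and that $S$ fixes no vector of $L^+$. Among the $S$-invariant subspaces of $L\otimes\QQ$ that are not negative definite, choose a minimal one, $W$. It is nondegenerate, since otherwise its radical would contain a fixed vector of $L^+$. Thus $W$ is hyperbolic, of dimension $n\ge2$. It is irreducible under $S$, because a nonzero proper invariant subspace would be negative definite, and its orthogonal complement would contradict minimality. Replace $L$ by $L\cap W$ and $x$ by its nearest-point projection to the corresponding subspace of $\HH$.

Give $W\otimes\RR$ the Euclidean norm $|v|^2=2(v,x)^2-v^2$. If $s\in S$ moves $x$ by $d\le\eta$, then its singular values are $\ee^d,\ee^{-d},1,\dots,1$, and $|sx-x|\le\eta\ee^\eta|x|$. Rescale the norm so that $L$ has covolume $1$. For a subspace $M\subset W$, let $\nu(M)$ be the logarithm of the covolume of $L\cap M$ in $M\otimes\RR$. Then
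\[
\nu(M\cap M')+\nu(M+M')\le\nu(M)+\nu(M'),\qquad\nu(sM)\le\nu(M)+\eta.
\]
Choose $M$ minimizing $F(M)=\nu(M)+\eta\dim M\,(n-\dim M)$. If $M\cap sM$ had codimension $j\ge1$ in $M$, we would get
\[
F(M\cap sM)+F(M+sM)\le2F(M)+\eta-2\eta j^2<2F(M),
\]
which is impossible. So $M$ is invariant, and the minimum of $F$ is $F(0)=F(W)=0$. In particular, every subspace $M$ satisfies
\begin{equation}\label{eq:semistable}
\nu(M)\ge-\eta n\dim M.
\end{equation}

Let $U_i\subset W$ be the subspace fixed by $s_1,\dots,s_i$, so that $U_0=W$ and $U_k=0$. Put $M_i=(s_i-1)U_{i-1}$, and let $\mathrm{pr}_i$ be the Euclidean projection onto $M_i\otimes\RR$. Consider the map
\[
T=\bigl(\mathrm{pr}_i\circ(s_i-1)\bigr)_i:W\otimes\RR\longrightarrow\bigoplus_iM_i\otimes\RR,
\]
whose target is an external orthogonal sum. It is block triangular. Its diagonal blocks are the isomorphisms $U_{i-1}/U_i\to M_i$, which map lattice vectors to lattice vectors. By \eqref{eq:semistable},
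\[
\log|\det T|\ge\sum_i\bigl(\nu(M_i)-\nu(U_{i-1})+\nu(U_i)\bigr)=\sum_i\nu(M_i)\ge-\eta n^2.
\]
Now write $T$ in orthonormal bases, with $x/|x|$ as the first vector of the source and with a basis of the target adapted to the sum. Each row has norm at most $2\ee^\eta$ and first entry of absolute value at most $\eta\ee^\eta$. Hadamard's inequality for the columns and the inequality of means give
\[
|\det T|\le\sqrt n\,\eta\ee^\eta\left(\frac{4n\ee^{2\eta}}{n-1}\right)^{(n-1)/2}\le\frac{\sqrt\ee}2\,2^n\sqrt n\,\eta\,\ee^{\eta n}.
\]
Hence $1\le0.83\exp(\eta(\rho^2+\rho))$. This is false, since $\eta(\rho^2+\rho)<0.04$.
\end{proof}

For the Weyl groups there is a Margulis number independent of the rank. As in McMullen's proof of the entropy gap \cite{McM02,McM07}, the reason lies in the subdiagram of type $E_{10}$.

\begin{lem}\label{lem:weyl}
For every $n\ge10$, the number $1/25$ is a Margulis number for $W_n$.
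\end{lem}
\begin{proof}
Let the elements of $S\subset W_n$ move $x\in\HH$ by at most $1/25$. After conjugation we may assume that $(x,\alpha_i)\ge0$ for all $i$. For a reduced word $w=s_{i_1}\cdots s_{i_r}$, the roots $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ are positive, and
\[
\cosh d(x,wx)-1=(x,wx-x)=\sum_j(x,\alpha_{i_j})(x,\beta_j).
\]
If an index $i$ occurs for the first time at position $j$, then $\alpha_i$ has coefficient $1$ in $\beta_j$. So every $i$ occurring in a reduced word for an element of $S$ satisfies
\[
(x,\alpha_i)^2\le\cosh(1/25)-1<1/1240.
\]

The roots $\alpha_0,\dots,\alpha_9$ span the hyperbolic lattice of type $E_{10}$. Its fundamental weights $\omega_0,\dots,\omega_9$ lie in $\overline\cC$. Their sum is $115E_0-\sum_{i=1}^{10}(40-i)E_i$, whose square is $1240$. The orthogonal projection $\sum_{i\le9}(x,\alpha_i)\omega_i$ of $x$ has square at least $1$. Hence $(x,\alpha_i)^2\ge1/1240$ for some $i\le9$, and $S$ lies in the subgroup generated by the $s_j$ with $j\ne i$. According as $i=0,1,2$ or $i\ge3$, this subgroup fixes
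\[
E_0,\qquad E_0-E_1,\qquad2E_0-E_1-E_2,\qquad3E_0-E_1-\dots-E_i.
\]
All these vectors belong to $L^+$.
\end{proof}

\subsection{Chains of finite subgroups}

For an element $g$ and a finite subgroup $H$ of a group, put
\[
H_j=\bigcap_{i=0}^jg^iHg^{-i}.
\]
Then $(H_i)_j=H_{i+j}$. Moreover $H_j=H_{j+1}$ if and only if $g$ normalizes $H_j$, and in that case the chain is constant from $j$ on.

\begin{lem}\label{lem:adm}
In the setting of \S\ref{ss:general}, suppose that $g$ normalizes $H_j$ for every finite subgroup $H\subset\Gamma$. Then $j+2$ is admissible for $g$.
\end{lem}
\begin{proof}
Let $u$ fix $x,\dots,g^{j+1}x$, where $x\in L^+$. By Lemma \ref{lem:lox}, $y=x+gx$ lies in $\cC$, so its stabilizer $H$ is finite. We have $u\in H_j$, so $u$ fixes $g^iy$ for every $i\in\ZZ$. Lemma \ref{lem:lox} now shows that $u$ fixes $v_\pm$.
\end{proof}

\begin{lem}\label{lem:abelian}
If $H$ is abelian and generated by $r$ elements, then $g$ normalizes $H_r$.
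\end{lem}
\begin{proof}
The Sylow subgroups can be treated separately, so let $H$ be a nontrivial $\ell$-group. We use induction on $|H|$. Let $\Omega$ be the $\ell$-torsion subgroup of $H$. If $\Omega\subset H_1$, then $g$ normalizes $\Omega$, and we apply the induction hypothesis to $H/\Omega$ in the quotient of the normalizer of $\Omega$. Otherwise $H_1$ is generated by $r-1$ elements, and we apply it to $H_1$.
\end{proof}

We use the following theorem of Serre \cite[Theorem 5.3 and the comment following it]{Ser}. A finite subgroup of $\Bir(\PP^2)$ of order prime to the characteristic has an abelian subgroup that is generated by two elements and has index at most $J=2^{10}\cdot3^4\cdot5^2\cdot7<2^{24}$.

\begin{lem}\label{lem:chain}
Let $g\in\Bir(\PP^2)$, and let $H\subset\Bir(\PP^2)$ be finite. Then $g$ normalizes $H_j$ for $j\ge74$ in characteristic zero, and for $j\ge74+\log_p|H|$ in characteristic $p$.
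\end{lem}
\begin{proof}
In characteristic zero, let $B\subset H$ be the subgroup given by Serre's theorem. By Lemma \ref{lem:abelian}, $g$ normalizes $B_2$, so $B_2\subset H_j$ for all $j$. Since $[H_2:B_2]\le J^3<2^{72}$, the chain $H_2\supset H_3\supset\cdots$ has fewer than $72$ strict steps.

In characteristic $p$, there is $i\le\log_p|H|$ with $[H_i:H_{i+1}]<p$. Replace $H$ by $H_i$, and let $O$ be the normal subgroup of $H$ generated by the elements of $p$-power order. These act trivially on $H/H_1$, so $O\subset H_1$. Hence $g^{-1}Og\subset H$, and $g$ normalizes $O$. By the Frattini argument and the Schur--Zassenhaus theorem, $H/O$ is a quotient of a subgroup of $H$ of order prime to $p$. It therefore satisfies the conclusion of Serre's theorem, and the preceding argument applies to $H/O$ in the quotient of the normalizer of $O$.
\end{proof}

\subsection{Entropy norms on automorphism groups}

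Theorem \ref{thmA} follows from Lemma \ref{lem:norm} and the next result.

\begin{thm}\label{thm:main}
Let $X$ be in the list of Theorem \ref{thmA}. Every chiral $g\in\Aut(X)$ of positive entropy has a $1600$-witness. On a projective IHS manifold of Picard number $\rho>22$, every such $g$ has a $7\rho(\log3\rho)^3$-witness.
\end{thm}
\begin{proof}
Suppose first that a group acts with finite kernel on a hyperbolic lattice of rank at most $\rho$, where $\rho\ge22$. Theorem \ref{thm:general} and Lemma \ref{lem:marg}, with $m=\rho$, give each chiral loxodromic element a $D$-witness with
\[
D=6\rho+\frac{12\rho\log2+6\log\rho+31}{\tau}.
\]
For $\rho=22$, (F4) gives $D\le132+233/0.162<1600$. In general it gives $D\le6\rho+13\rho/\tau\le7\rho(\log3\rho)^3$. By (F1), this settles K3 surfaces, Enriques surfaces and IHS manifolds.

Next let $X$ be a non-rational surface with minimal model $X_0$, which is as in (F2). We have $\Aut(X)\subset\Aut(X_0)$, and we use the action on $\Num(X_0)$. Its kernel is finite if $X_0$ is a K3 or Enriques surface. It is also finite if $X_0$ is abelian and $X\ne X_0$, because it then preserves a polarization and a nonempty finite subset of $X_0$.

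If $X$ is itself abelian, write $g$ as a group automorphism $g_0$ followed by a translation. By Lemma \ref{lem:lox}, $g_0$ preserves no elliptic curve. Hence $g_0-1$ is an isogeny, and $g$ has a fixed point, which we take as the origin. The group $\Aut(X,0)$ acts with finite kernel, and $g$ is chiral in it. A witness pulls back along the retraction $\Aut(X)\to\Aut(X,0)$, since translations act trivially on $\Num(X)$.

Finally let $X$ be rational. By (F3), (F4), Lemmas \ref{lem:kernel} and \ref{lem:weyl}, and Theorem \ref{thm:general}, in any characteristic $g$ has a $D$-witness with
\begin{equation}\label{eq:rational}
D=6m+430\qquad\text{for every admissible }m.
\end{equation}
In characteristic zero, $m=76$ is admissible by Lemmas \ref{lem:adm} and \ref{lem:chain}.
\end{proof}

\begin{cor}\label{cor:optimal}
With the notation of Theorem \ref{thmB}, we have $l/h_0-1\le1/\Theta_l\le l/h_0+1600$. For the family of all complex projective surfaces, $h_0=\log\lambda_L$.
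\end{cor}
\begin{proof}
Take the supremum over $g$ in Theorem \ref{thmA} (ii). For the last assertion, (F4) leaves us to find a chiral automorphism of entropy $\log\lambda_L$. McMullen \cite[\S7]{McM07} constructs an automorphism $g$ of this entropy on a blow-up $X$ of $\PP^2$ at ten points of a cuspidal cubic. It multiplies the rational $2$-form with a simple pole along the cubic by a Galois conjugate of $\lambda_L$. The strict transform of the cubic is an irreducible anticanonical curve of square $-1$, so $h^0(-K_X)=1$. The action on $H^0(-K_X)$ is then a character $\Aut(X)\to\CC^*$ whose value at $g$ has infinite order. Hence $g$ is chiral.
\end{proof}

\section{Rational surfaces in positive characteristic}

\subsection{Bounding finite subgroups by the entropy}

To apply Lemma \ref{lem:chain} in characteristic $p$, we need to bound the order of some $H_j$. The first two steps below give an equivariant counterpart, for automorphisms, of the degree bound in \cite[Theorem C]{BC}. The third is related to the study of bounded groups normalized by a loxodromic map in \cite{CGL}.

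\begin{prop}\label{prop:size}
There is an absolute constant $C_0$ with the following property. If $X$ is a rational surface, $g\in\Aut(X)$ has entropy $\tau>0$, and $H\subset\Aut(X)$ is finite, then $|H_{102}|\le\ee^{C_0\tau}$.
\end{prop}
\begin{proof}
All constants $C_i$ below are absolute. We use $\tau>0.162$ throughout.

\emph{Step 1: an invariant class near the axis.}
The vectors $v_\pm$ are nef, being limits of ample classes, and are orthogonal to $K_X$. The same is true of the $H$-invariant class $x=\sum_{a\in H}a(v_++v_-)\in\cC$. Write $x=x'+x''$, with $x'$ in the span of $v_\pm$ and $x''$ orthogonal to it, so that $|x''^2|<x'^2$. The class $y=x+g^2x$ has components $(2\cosh\tau)\,gx'$ and $x''+g^2x''$. After normalizing $y$ to lie in $\HH$, we get $\tanh d(y,A)\le1/\cosh\tau$, and so $d(y,A)\le3$. The segment $[y,gy]$ thus lies within distance $3$ of $A$. It consists of nef classes orthogonal to $K_X$ and fixed by $H_3$.

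For primitive isotropic $z\in\Num(X)^+$, consider the open horoballs $\{w\in\HH\mid(w,z)<1/\sqrt2\}$. They are pairwise disjoint, because $(z,z')\le2(w,z)(w,z')$. If they covered $[y,gy]$, one of them would contain both $y$ and $gy$, and $g$ would fix its center $z$. This contradicts Lemma \ref{lem:lox}. We can therefore choose $w\in[y,gy]$ such that
\begin{equation}\label{eq:thick}
|(w,z)|\ge1/\sqrt2\qquad\text{for every nonzero isotropic }z\in\Num(X).
\end{equation}

\emph{Step 2: a model of bounded degree.}
Let $t>0$ be the least number for which $K_X+tw$ is pseudo-effective. For a birational morphism $X\to Y$, let $w_Y$ be the push-forward of $w$, which is nef, and put $P_Y=K_Y+tw_Y$. If $P_Y$ is not nef, then by the cone theorem it is negative on a $K_Y$-negative extremal curve. This is a $(-1)$-curve, since $P_Y$ is pseudo-effective, and we contract it. Starting from $X$ and repeating, we reach $\pi:X\to Y$ with $P_Y$ nef and
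\[
K_X+tw=\pi^*P_Y+\sum(1-\mu_i)E_i,\qquad0\le\mu_i<1,
\]
where the $E_i$ are the total transforms of the contracted curves. This is the Zariski decomposition of $K_X+tw$, and the support of its negative part is the whole exceptional locus. Hence $H_3$ acts on $Y$. By the minimality of $t$, we have $P_Y^2=0$.

Some $K_Y$-negative extremal curve is orthogonal to $P_Y$. This is clear if $P_Y=0$. Otherwise $(K_Y,P_Y)=-t(w_Y,P_Y)<0$, and such a curve appears in the decomposition of $P_Y$ given by the cone theorem. If it is a $(-1)$-curve, we contract it, no longer equivariantly, and repeat. We end with $Y\to Z$, where either $Z=\PP^2$ and $P_Z=0$, or $Z$ is a Hirzebruch surface $\FF_n$ with fiber $F$ and $P_Z=cF$, $c\ge0$. Put $c=0$ in the first case. Omitting pull-backs,
\[
tw=-K_Z+cF-\sum\mu_iE_i,
\]
where the sum now includes the exceptional classes of $Y\to Z$, with $\mu_i=1$. From $(K_X,w)=0$ and $w^2=1$ we obtain
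\begin{equation}\label{eq:mu}
\sum\mu_i=K_Z^2+2c,\qquad t^2=2c+\sum\mu_i(1-\mu_i).
\end{equation}
If $Z=\FF_n$, then $(w,F)=2/t$, so \eqref{eq:thick} gives $t^2\le8$ and $c\le4$. As $-K_Z+cF$ is nef, $n\le6$. In both cases $\sum\mu_i\le16$, and therefore $\rho(Y)\le18$.

We claim that $t^2\ge1/8$. Suppose not. Let $\nu_i\in\{0,1\}$ be an integer nearest to $\mu_i$, so that $|\mu_i-\nu_i|\le2\mu_i(1-\mu_i)$. Put $z=-K_Z-\sum\nu_iE_i$. By \eqref{eq:mu},
\[
|z^2|=\Bigl|\sum(\mu_i-\nu_i)-2c\Bigr|\le2t^2<1,\qquad0\le t(w,z)=\sum\mu_i(1-\nu_i)\le2t^2.
\]
So $z$ is isotropic and $0\le(w,z)<1/\sqrt2$, contrary to \eqref{eq:thick}.

Let $M$ be the class of a line if $Z=\PP^2$, and $M=\Sigma+(n+1)F$ if $Z=\FF_n$, where $\Sigma$ is a minimal section. Then $M$ embeds $Z$ in $\PP^r$ with $r\le9$. Moreover $1\le M^2\le8$ and $(w,M)\le14/t<40$. Thus $M/\sqrt{M^2}$ is within distance $5$ of $w$, and within distance $8$ of $A$. This gives
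\begin{equation}\label{eq:degree}
(M,g^iM)\le8\cosh(16+i\tau).
\end{equation}
Let $H'\subset H_3$ be the subgroup acting trivially on $\Num(Y)$. Finite subgroups of $\mathrm{GL}_{18}(\ZZ)$ have bounded order, so $[H_3:H']\le C_1$. The group $H'$ preserves each curve contracted by $Y\to Z$. It therefore acts on $Z$, by projective transformations of $\PP^r$.

\emph{Step 3: counting.}
Let $\iota:X\to Z\subset\PP^r$ be the resulting morphism. Let $Z_j\subset(\PP^r)^{j+1}$ be the image of $(\iota,\iota g^{-1},\dots,\iota g^{-j})$, and let $S_j$ be its reduced stabilizer in $(\PGL_{r+1})^{j+1}$. Through the birational morphism $X\to Z_j$, we regard $S_j$ as a subgroup of $\Bir(X)$. Then $S_j=\bigcap_{i=0}^jg^iS_0g^{-i}$ and $H'\subset S_0$.

Forgetting the last or the first factor gives two injective morphisms of algebraic groups $S_{j+1}\to S_j$, namely $a\mapsto a$ and $a\mapsto g^{-1}ag$. Since $\dim S_0\le99$, we have $\dim S_j=\dim S_{j+1}$ for some $j\le99$. Both morphisms then map the identity component $S_{j+1}^0$ onto $S_j^0$. So $g$ normalizes $S_j^0$, and $S_j^0\subset S_m$ for all $m$.

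Take $m=\rho(X)$. The span of $M,gM,\dots,g^mM$ is $g$-invariant, and so is the set of curves contracted by $X\to Z_m$. Hence both $g$ and $S_m$ act on the normalization of $Z_m$, and on its minimal resolution $X'$. On $X'$, the automorphism $g$ has positive entropy, and $S_m$ fixes a class of positive square. By Lemma \ref{lem:kernel}, $S_m$ is finite. Thus $S_j^0$ is trivial, and $S_{99}$ is finite.

In the Segre embedding, $Z_{99}$ has degree $\delta=(\sum_{i=0}^{99}g^iM)^2$, and $\delta\le\ee^{C_2\tau}$ by \eqref{eq:degree}. It is the common zero set of forms $G$ of degree $\delta$. The equations $G(az)=0$, for all such $G$ and all $z\in Z_{99}$, define $S_{99}$ as a set. They have degree $\delta$ in the entries of each of the $100$ matrices composing $a$. By B\'ezout's theorem, $|S_{99}|\le C_3\delta^{9900}$. Finally $H'_{99}\subset S_{99}$ and $[H_{102}:H'_{99}]\le C_1^{100}$, which proves the proposition.
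\end{proof}

Together with Lemma \ref{lem:norm}, the following theorem gives Theorem \ref{thmC} (i).

\begin{thm}\label{thm:charp}
Let $X$ be a rational surface in characteristic $p$, and let $g\in\Aut(X)$ be chiral of positive entropy. Then $g$ has a $D$-witness with
\[
D=\min\{6\rho(X)+430,\ 1600+6C_0h(g)/\log p\}.
\]
\end{thm}
\begin{proof}
The first bound is \eqref{eq:rational} with $m=\rho(X)$. By Proposition \ref{prop:size} and Lemma \ref{lem:chain} applied to $H_{102}$, the element $g$ normalizes $H_j$ for every finite $H\subset\Aut(X)$ once $j\ge176+C_0h(g)/\log p$. By Lemma \ref{lem:adm}, some $m\le179+C_0h(g)/\log p$ is admissible. Apply \eqref{eq:rational} again.
\end{proof}

\subsection{Examples}

We perturb a product of two involutions by a translation. The perturbation makes the map chiral, but changes its $N$-th power only by a translation. The regularization of Jonqui\`eres maps used below is in the spirit of \cite{Bla,BK}.

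\begin{thm}\label{thm:example}
Let $N\ge6$. Over any algebraically closed field of characteristic $p>0$, there are a rational surface $X$ and a chiral $g\in\Aut(X)$ such that $N\log p\le h(g)\le3N\log p$ and $e(g^N)\le3$.
\end{thm}
\begin{proof}
Choose $\theta$ of degree $N+1$ over $\FF_p$, and put $\FF_q=\FF_p(\theta)$. Let $V$ be the $\FF_p$-span of $1,\theta,\dots,\theta^{N-1}$, and put $d=|V|=p^N\ge64$. The function
\[
Q(y)=\sum_{v\in V}\frac1{y-v}
\]
has degree $d$ and is invariant under translation by $V$. Since $d=0$ in the field, $yQ(y)$ vanishes at $\infty$. For $c\in\FF_q$, define birational maps of $\PP^1\times\PP^1$ by
\[
\sigma(x,y)=(y,x),\qquad s(x,y)=(\theta x+Q(y),y),\qquad t_c(x,y)=(x+c,y).
\]
We put $g_0=\sigma s^{-1}\sigma s$ and $g=t_1g_0$.

\emph{Step 1: the surface.}
Blow up the points $(\infty,v)$ and $(v,\infty)$ for all $v\in\FF_q$. The functions $x(y-v)$ and $y(x-v)$ are coordinates on the respective exceptional curves. On each of these curves, blow up the points with coordinate in $\FF_q^*$. Call the result $X$. Clearly $\sigma\in\Aut(X)$.

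We check that $s$ and $t_c$ are automorphisms by working locally on the $y$-line. Write either map as $(x,y)\mapsto(ax+R(y),y)$. There is nothing to check away from $\FF_q\cup\{\infty\}$. Near $y=v\in\FF_q$, the surface $X$ is obtained from the trivial $\PP^1$-bundle with fiber coordinate $\xi=x(y-v)$ by blowing up all points $\xi\in\FF_q$ of the fiber over $v$. The map $\xi\mapsto a\xi+(y-v)R(y)$ is regular there and permutes these points. Near $y=\infty$, the map is regular on $\PP^1\times\PP^1$ and permutes the points $(v,\infty)$. It multiplies the coordinates on their exceptional curves by $a\in\FF_q^*$, because $y(R(y)-R(\infty))$ vanishes at $\infty$. Hence $s,t_c\in\Aut(X)$.

\emph{Step 2: the norm.}
We have $g_0(x,y)=(x',\theta^{-1}(y-Q(x')))$ with $x'=\theta x+Q(y)$. So $g_0t_c=t_{\theta c}g_0$ whenever $\theta c\in V$. By induction,
\[
g^n=t_{1+\theta+\dots+\theta^{n-1}}\,g_0^n\qquad(1\le n\le N).
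\]
As $g_0$ is the product of the involutions $\sigma$ and $s^{-1}\sigma s$, its $N$-th power is also a product of two involutions. Translations have finite order, so $e(g^N)\le3$.

\emph{Step 3: the entropy.}
Define morphisms $z_j:X\to\PP^1$ by $z_{2n}=x\circ g^n$ and $z_{2n+1}=y\circ g^n$. Since $1\in V$, they satisfy $z_{j+1}=\Psi_j(z_j)(z_{j-1})$, where $\Psi_j(z)$ is the M\"obius transformation
\[
\Psi_j(z)(u)=\begin{cases}\theta u+Q(z)+1&\text{for $j$ odd},\\ \theta^{-1}(u-Q(z))&\text{for $j$ even}.\end{cases}
\]
Each pair $(z_j,z_{j+1})$ is birational onto $\PP^1\times\PP^1$. The fiber classes $f_j$ of $z_j$ therefore satisfy
\[
(f_j,f_{j+1})=1,\qquad(f_{j-1},f_{j+1})=d,\qquad g^*f_j=f_{j+2}.
\]
For isotropic $v\in\overline\cC$, it follows from \eqref{eq:ptolemy} that the numbers $\beta_j=\sqrt{(v,f_j)}$ satisfy
\begin{equation}\label{eq:rec}
|\beta_{j+1}-\beta_{j-1}|\le\sqrt d\,\beta_j\le\beta_{j+1}+\beta_{j-1}.
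\end{equation}
Take $v=f_0$. Then $\beta_0=0$ and $\beta_1=1$, and induction gives $\sqrt d-1\le\beta_{j+1}/\beta_j\le\sqrt d+1$ for $j\ge1$. So $g$ is loxodromic, and $h(g)=\lim\frac1n\log\beta_{2n}^2$ lies between $4\log(\sqrt d-1)$ and $4\log(\sqrt d+1)$. In particular $\log d\le h(g)\le3\log d$.

\emph{Step 4: the classes $f_j$ are determined by the axis.}
Put $\beta_j^\pm=\sqrt{(v_\pm,f_j)}$. By \eqref{eq:rec}, the sequence $\beta_j^+$ is convex. It tends to $0$ as $j\to-\infty$, so it increases, and \eqref{eq:rec} gives $\beta^+_{j+1}\ge7\beta_j^+$. Likewise $\beta_j^-\ge7\beta^-_{j+1}$. By \eqref{eq:ptolemy}, $\beta^+_{j+1}\beta^-_j\le1+\beta^+_j\beta^-_{j+1}$. Hence
\[
\beta^+_{j+1}\beta^-_j\le49/48,\qquad\beta_j^+\beta_j^-<1/6.
\]
Conversely, let $f\in\Num(X)^+$ be primitive and isotropic. Put $B^\pm=\sqrt{(v_\pm,f)}>0$, and suppose that $B^+B^-<1/6$. Let $j$ be the largest index with $B^-\beta_j^+<1/2$. Then
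\[
B^+\beta_j^-=\frac{(B^+B^-)(\beta^+_{j+1}\beta_j^-)}{B^-\beta^+_{j+1}}<\frac12.
\]
By \eqref{eq:ptolemy}, $\sqrt{(f,f_j)}\le B^-\beta_j^++B^+\beta_j^-<1$. Thus $(f,f_j)=0$ and $f=f_j$. So the $f_j$ are exactly the primitive isotropic classes with $B^+B^-<1/6$.

\emph{Step 5: chirality.}
Suppose that $b\in\Aut(X)$ conjugates a positive power of $g$ to its inverse. Then $b$ exchanges the rays of $v_+$ and $v_-$. It preserves $B^+B^-$ and inverts $B^+/B^-$ up to a constant factor. By Step 4, $b$ permutes the $f_j$ and reverses their order, so $b^*f_j=f_{r-j}$ for some $r\in\ZZ$. Hence $z_j\circ b=M_j(z_{r-j})$ for constant M\"obius transformations $M_j$. The recurrence gives
\begin{equation}\label{eq:mob}
\Psi_j(M_jz)=M_{j+1}\circ\Psi_{r-j}(z)^{-1}\circ M_{j-1}^{-1}.
\end{equation}
View $\Psi_j(z)^{\pm1}$ as a point of the projective space of $2\times2$ matrices. It is singular exactly for $z\in V$, and there its image is the point $\infty\in\PP^1$. So \eqref{eq:mob} yields $M_j(V)=V$ and $M_{j+1}(\infty)=\infty$ for all $j$.

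We can therefore write $M_j(z)=\mu_jz+\nu_j$ with $\nu_j\in V$ and $\mu_jV=V$. In particular $\mu_j\in V$. If $\mu_j$ had degree $i\ge1$ as a polynomial in $\theta$, then $\mu_j\theta^{N-i}$ would not lie in $V$. Hence $\mu_j\in\FF_p^*$.

Now put $z=\infty$ in \eqref{eq:mob}, with $j$ odd. If $r$ is even, the linear parts give $\theta^2\mu_{j-1}=\mu_{j+1}$, which is impossible since $\theta^2\notin\FF_p$. If $r$ is odd, the constant terms give $\nu_{j+1}=\theta\nu_{j-1}+1$ for all odd $j$. As $1,\theta,\dots,\theta^N$ are linearly independent, the degrees of $\nu_0,\nu_2,\nu_4,\dots$ as polynomials in $\theta$ increase strictly. This is impossible in $V$. Therefore $g$ is chiral.
\end{proof}

\end{document}
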